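\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DR}{DR}

\begin{document}

\title{Jumping loci of local systems and integer shifts of residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Libgober's structure theorems for jumping loci of local systems. The characteristic varieties of the complement to a germ of a divisor are finite unions of torsion translates of subtori. The loci of unitary characters with prescribed Hodge numbers are finite unions of polytopes, for germs as well as for quasiprojective manifolds. The first statement comes down to the fact that a generically constant function which is periodic with respect to a Zariski dense lattice is constant. The argument also gives equations for the subtori.
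\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a connected complex manifold with the homotopy type of a finite complex, and let $\Char U=\operatorname{Hom}(\pi_1(U),\CC^*)$. A character $\chi$ defines a rank one local system $L_\chi$. The characteristic varieties
$$S^n_l=\{\chi\in\Char U\mid \dim H^n(U,L_\chi)\ge l\}$$
are Zariski closed, being given by minors of the differentials of a cellular cochain complex. For the spaces considered below, the cohomology of a unitary local system also has a Hodge filtration $F$, and one can ask where the dimensions of its graded pieces jump. Libgober described both kinds of loci in \cite[Theorems 1.1--1.3]{Li}. Our purpose is to derive all three of his statements from one family of logarithmic connections.

We begin with the local situation. Let $(\cX,0)$ be a germ of a complex space with at most an isolated singularity and with simply connected link. Let $\cD\ni 0$ be a divisor on it, with arbitrary singularities. The same letters denote the intersections with a small ball.

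\begin{theorem}\label{tori}
For $U=\cX-\cD$, each $S^n_l$ is a finite union of translates of subtori of $\Char U$ by characters of finite order.
\end{theorem}

Budur and Wang pointed out that the argument in \cite{Li} is incomplete for non-unitary characters (cf.\ \cite[Section 8]{BWsurvey}). In \cite{BWlocal} they proved the theorem for smooth $\cX$, and also considered singular ambient spaces. Their proof replaces the germ by one defined by polynomials over $\overline{\mathbb Q}$, applies the Riemann--Hilbert correspondence for $D$-modules, and ends with an extension of the Gelfond--Schneider theorem based on a theorem of Laurent. For the global counterparts see \cite{Si}, \cite{Ar}, \cite{BWglobal}, and for an approach through Galois actions see \cite{EK}.

The proof given here needs no algebraization, $D$-modules or arithmetic. Suppose, for example, that $\cX$ is smooth and $\cD=\{f_1\cdots f_r=0\}$. On a log resolution consider the logarithmic de Rham complex with differential $d+\sum v_i\,df_i/f_i$. After restriction to the compact fiber over $0$, its terms have finite-dimensional cohomology. Hence on any affine subspace of parameters $v$, the dimension of its hypercohomology is constant on a dense Zariski open set. On the other hand, as long as no residue is a non-zero integer, this complex computes the cohomology of the local system, which does not change when $v$ is shifted by an integer vector. Integer shifts are Zariski dense, so they move any $v$ to a generic one among the parameters having the same vanishing residues. Thus the cohomology can jump only where the monodromy around some divisor of the resolution becomes trivial (theorem \ref{strata}).

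To state the results on Hodge numbers, define for $v\in H^1(U,\CC)$ the character
$$e(v):\gamma\mapsto\exp(-2\pi i\,v(\gamma)).$$
Then $e$ is the universal covering of the identity component of $\Char U$. Its kernel is $H^1(U,\ZZ)$, and $e(v)$ is unitary exactly when $v$ is real. Let $\cU\subset H^1(U,\RR)$ be the half-open unit cube of a basis of $H^1(U,\ZZ)$. A \emph{polytope} is a subset of $\cU$ given by finitely many affine inequalities, strict or not, with integral linear parts.

\begin{theorem}\label{global}
Let $U$ be a quasiprojective manifold having a smooth compactification $Y$ with $H^1(Y,\CC^*)=0$. Let $V_\rho$ be the local system of a unitary representation $\rho$ of $\pi_1(U)$, of any rank. Then for all $n,p,l$ the set
$$\{u\in\cU\mid \dim\Gr^p_FH^n(U,V_\rho\otimes L_{e(u)})\ge l\}$$
is a finite union of polytopes.
\end{theorem}

\begin{theorem}\label{local}
Let $U=\cX-\cD$ and let $\rho$ be a unitary character. Then for all $n,p,l$ the set
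$$\cS^{n,p}_l=\{u\in\cU\mid \dim\Gr^p_FH^n(U,L_{\rho e(u)})=l\}$$
is a finite union of polytopes. The map $u\mapsto\rho e(u)$ takes
$$\bigcup_{l_0+\dots+l_n\ge l}\ \bigcap_{p=0}^n\cS^{n,p}_{l_p}$$
onto the set of unitary points of $S^n_l$ in the component of $\Char U$ containing $\rho$.\footnote{In \cite{Li} the group $\Char U$ is assumed connected and $\rho=1$.}
\end{theorem}

Theorem \ref{global} is proved in section \ref{sec:global}. The idea of dividing $\cU$ according to the Deligne extension is due to Libgober \cite{Li} and Budur \cite{Bu}. We only shorten the argument and put it in a form that also applies to germs. Theorems \ref{tori} and \ref{local} are proved in section \ref{sec:local}. There each Hodge number is expressed through a single coherent sheaf. This replaces the torus bundles of \cite{Li} and the study of how the Mayer--Vietoris differentials vary with $\chi$. Section \ref{sec:examples} contains two calculations.

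The other ingredients have the following sources. The restriction of the logarithmic complex to an exceptional divisor comes from Steenbrink \cite{St}. The homotopy in lemma \ref{comparison} is standard (cf.\ \cite[\S 2]{EV}). Integer shifts of exponents are classical in twisted de Rham theory (cf.\ \cite{Ao}). The comparison of the algebraic structures on characters and on connections goes back to Simpson \cite{Si}, and its logarithmic form in \cite{BWglobal}, \cite{BWlocal} is the work closest to ours. What we add is the observation that the density of the shifts already finishes the proof.

\section{Deligne extensions and polytopes in the quasiprojective case}\label{sec:global}

Let $Y$ be a complex manifold, let $E=\bigcup E_k$ be a simple normal crossing divisor with finitely many components, and let $j:U=Y-E\to Y$ be the inclusion. Let $\gamma_k$ be a meridian of $E_k$, and put $v_k=v(\gamma_k)$ for $v\in H^1(U,\CC)$.

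A \emph{connection} will mean a vector bundle $M$ on $Y$ with a flat connection $\nabla$ having logarithmic poles along $E$. Its de Rham complex $\DR(M)=\Omega^\bullet_Y(\log E)\otimes M$ is filtered by the subcomplexes $F^p$ of forms of degree $\ge p$. The symbol $|_Z$ always denotes the tensor product with $\cO_Z$. If $Z$ is a union or an intersection of components of $E$, then $\DR(M)|_Z$ is a quotient complex of $\DR(M)$. Passing from $M$ to $M(-E_k)$ adds $1$ to the residue along $E_k$.

We use the following classical results.

\begin{itemize}
\item[(A)] (\cite[II.3.11, II.5.4]{De1}) If the residue of a connection along $E_k$ has eigenvalues $a$, then the monodromy along $\gamma_k$ has eigenvalues $\exp(-2\pi ia)$. Every local system $V$ on $U$ comes from a unique connection, its \emph{Deligne extension}, for which all these $a$ have real part in $[0,1)$.
\item[(B)] (\cite[II.3.13--3.14, II.6.10]{De1}) If a connection $M$ extends $V$ and no eigenvalue of a residue is a positive integer, then $\DR(M)$ is quasi-isomorphic to $Rj_*V$.
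\item[(C)] (\cite{Ti}) Let $Y$ be projective, $V$ unitary and $M$ its Deligne extension. The Hodge filtration, which is the one induced by $F$, satisfies
$$\Gr^p_FH^n(U,V)=H^{n-p}(Y,\Omega^p_Y(\log E)\otimes M).$$
If moreover $V$ is defined over $\RR$ and no residue has the eigenvalue $0$, then $F$ defines a pure real Hodge structure of weight $n$ on $H^n(U,V)=H^n(Y,j_*V)$.
\end{itemize}
Statement (C) is not used for theorem \ref{tori}.

Fix a unitary representation $\rho$. For real $u$ let $M_u$ be the Deligne extension of $V_\rho\otimes L_{e(u)}$, and let $B_k\subset[0,1)$ be the set of eigenvalues of the residue of $M_0$ along $E_k$. Divide $\cU$ into \emph{cells} by prescribing the integers
$$\lfloor b+u_k\rfloor\quad\text{and}\quad\lceil b+u_k\rceil\qquad\text{for all $k$ and all $b\in B_k$.}$$
The cells are polytopes, and there are finitely many of them because $\cU$ is bounded.

For the rest of this section, $Z$ is either $Y$ or a union of components of $E$, and we assume that
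\begin{equation}\label{H1}
H^1(Z,\cO_Z)=0.
\end{equation}

\begin{theorem}\label{cells}
The isomorphism class of the vector bundle $M_u|_Z$ is constant on each cell.
\end{theorem}

We first construct the family of connections on which all the proofs rest.

\begin{lemma}\label{family}
For $v\in H^1(U,\CC)$ there is a rank one connection $N_v$ with monodromy $e(v)$ and residues $v_k$ such that
$$N_v|_Z\cong(\cO_Z,\,d+\omega_v),$$
where $\omega_v\in H^0(Z,\Omega^1_Y(\log E)|_Z)$ depends linearly on $v$.
\end{lemma}

\begin{proof}
Take a Stein open cover $(Y_\alpha)$ of $Y$. By (B), the class $2\pi i\,v$ is represented by a \v Cech cocycle of the complex $\Omega^\bullet_Y(\log E)$. It consists of a cocycle of holomorphic functions $h_{\alpha\beta}$ and of closed logarithmic $1$-forms $\eta_\alpha$ with $\eta_\beta-\eta_\alpha=dh_{\alpha\beta}$. By (\ref{H1}) we have $h_{\alpha\beta}=h_\beta-h_\alpha$ on $Z$, and the functions $h_\alpha$ extend from $Z\cap Y_\alpha$ to $Y_\alpha$. Subtracting a coboundary, we may therefore assume that the $h_{\alpha\beta}$ vanish on $Z$. Choose such cocycles for a basis of $H^1(U,\CC)$ and extend the choice linearly.

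Define $N_v$ by frames $s_\alpha$ with $s_\beta=\exp(h_{\alpha\beta})s_\alpha$ and $\nabla s_\alpha=\eta_\alpha s_\alpha$. It is the exponential of the cocycle, so its monodromy is $e(v)$. Its residue along $E_k$ is $\frac1{2\pi i}\int_{\gamma_k}\eta_\alpha=v_k$. The $s_\alpha|_Z$ glue to a frame of $N_v|_Z$, whose connection form $\omega_v=\eta_\alpha|_Z$ is linear in $v$.
\end{proof}

\begin{proof}[Proof of theorem \ref{cells}]
Let $u,u'$ lie in one cell. The connection $M_u\otimes N_{u'-u}$ extends $V_\rho\otimes L_{e(u')}$. The eigenvalues of its residue along $E_k$ are
$$b+u_k-\lfloor b+u_k\rfloor+(u'_k-u_k)=b+u'_k-\lfloor b+u'_k\rfloor\in[0,1),\qquad b\in B_k.$$
By the uniqueness in (A) it is $M_{u'}$. Since the bundle $N_{u'-u}|_Z$ is trivial, the claim follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{global}]
The fundamental group of a smooth compactification does not depend on its choice. So we may take $Y$ projective with $E=Y-U$ a simple normal crossing divisor. The hypothesis gives $H^1(Y,\CC)=0$, and hence (\ref{H1}) holds for $Z=Y$. By (C) and theorem \ref{cells}, every $\dim\Gr^p_FH^n(U,V_\rho\otimes L_{e(u)})$ is constant on each cell. Thus the set in question is a union of cells.
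\end{proof}

\section{Translated subgroups and Hodge filtration for complements to germs of divisors}\label{sec:local}

Now let $U=\cX-\cD$. Choose a projective resolution $\mu:Y\to\cX$ which is an isomorphism over $U$, such that $E=\mu^{-1}(\cD)$ is a simple normal crossing divisor and the reduced fiber $Z=\mu^{-1}(0)$ is a union of components of $E$. Then $Z$ is a projective variety. For a character $\chi$ and a set of indices $T$ put
$$T(\chi)=\{k\mid\chi(\gamma_k)=1\},\qquad G_T=\{\chi\in\Char U\mid \chi(\gamma_k)=1\text{ for all }k\in T\}.$$
Let $Z_\chi$ be the union of those $E_k\subset Z$ for which $k\in T(\chi)$. Theorems \ref{tori} and \ref{local} will follow from the next two statements respectively.

\begin{theorem}\label{strata}
Suppose that $T(\chi)=T(\chi')=T$ and that $\chi,\chi'$ lie in the same connected component of $G_T$. Then $\dim H^n(U,L_\chi)=\dim H^n(U,L_{\chi'})$ for all $n$.
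\end{theorem}

\begin{theorem}\label{hodge}
Let $\chi$ be unitary, with Deligne extension $M$. The complex $\DR(M)|_{Z_\chi}$ computes $H^n(U,L_\chi)$. Its filtration $F$, together with the one for $\bar\chi$, induces the Hodge filtration of a real mixed Hodge structure on $H^n(U,L_\chi\oplus L_{\bar\chi})$, and
\begin{equation}\label{grF}
\Gr^p_FH^n(U,L_\chi)=H^{n-p}\bigl(Z_\chi,\ \Omega^p_Y(\log E)\otimes M|_{Z_\chi}\bigr).
\end{equation}
\end{theorem}

This is the Hodge filtration meant in theorem \ref{local}. Remark \ref{same} relates this description to the one in \cite{Li}. We need two lemmas. The first makes section \ref{sec:global} applicable.

\begin{lemma}\label{irregularity}
$H^1(Z,\cO_Z)=0$.
\end{lemma}

\begin{proof}
Since $\cX-0$ is a simply connected manifold, $H_1(U,\ZZ)$ is generated by meridians of the components of $\cD$. These bound disks in $Y$, and $H_1(U,\ZZ)\to H_1(Y,\ZZ)$ is onto, so $H_1(Y,\ZZ)=0$. As the ball shrinks, $Y$ runs through a basis of neighborhoods of $Z$, whence $H^1(Z,\CC)=0$. Finally, for a projective variety with simple normal crossings, $H^1(Z,\cO_Z)$ is the quotient $\Gr^0_F$ of $H^1(Z,\CC)$ (cf.\ \cite[\S4]{GS}).
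\end{proof}

Write $E_I=\bigcap_{k\in I}E_k$, with $E_\emptyset=Y$.

\begin{lemma}\label{comparison}
Let $M$ be a rank one connection with monodromy $\chi$ and residues $a_k$.

{\rm a)} If $a_k\notin\{0,-1,-2,\dots\}$ and $k\notin I$, then $\DR(M)|_{E_I}$ is exact at every point of $E_k$.

{\rm b)} If no $a_k$ is a non-zero integer, then for both $Z'=Z$ and $Z'=Z_\chi$ one has
$$H^n(U,L_\chi)=\HH^n(Z',\DR(M)|_{Z'}).$$
\end{lemma}

\begin{proof}
a) Choose local coordinates adapted to $E$ and a frame in which $\nabla=d+\sum a_i\,dz_i/z_i$. Let $\iota$ be the contraction with $z_k\partial/\partial z_k$. In the standard basis of logarithmic forms, $\nabla\iota+\iota\nabla$ acts on the coefficients as $z_k\partial/\partial z_k+a_k$. This operator multiplies a monomial of degree $\nu$ in $z_k$ by $\nu+a_k\ne0$, so it is invertible on convergent power series. A complex with a null-homotopic automorphism is exact.

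b) By the conic structure of $(\cX,\cD)$, the group $H^n(U,L_\chi)$ is the stalk at $0$ of $R^n(\mu j)_*L_\chi$. By proper base change and (B), it equals $\HH^n(Z,i^{-1}\DR(M))$, where $i:Z\to Y$ is the inclusion. The kernel of $\DR(M)\to\DR(M)|_{Z'}$ is $\DR(M(-Z'))$. Along each component of $Z$, the residue of $M(-Z')$ is either $1$ or not an integer. By a), this kernel is exact at all points of $Z$.
\end{proof}

\begin{proof}[Proof of theorem \ref{strata}]
Put
$$H=\{v\in H^1(U,\CC)\mid v_k=0\text{ for }k\in T\},\qquad\Lambda=H\cap H^1(U,\ZZ).$$
The component of $G_T$ through $\chi$ is $\chi\,e(H)$. Since $H$ is defined by integral equations, $\Lambda$ contains a basis of $H$. So every coset of $\Lambda$ is Zariski dense in $H$.

Let $M$ be the Deligne extension of $L_\chi$, and for $v\in H$ put
$$\beta(v)=\dim\HH^n\bigl(Z,\DR(M\otimes N_v)|_Z\bigr).$$

\emph{Step 1. The function $\beta$ is generically constant.} By lemma \ref{family}, the complex $\DR(M\otimes N_v)|_Z$ has the fixed terms $K^p=\Omega^p_Y(\log E)\otimes M|_Z$ and the differential $\nabla+\omega_v\wedge$. Let $R$ be the ring of polynomial functions on $H$, and take a finite Stein cover of $Z$. As $\omega_v$ is linear in $v$, the total \v Cech complexes for the various $v$ are the specializations of one bounded complex $C^\bullet(K^\bullet)\otimes_\CC R$ of free $R$-modules.

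Filtering this complex by $p$ gives a spectral sequence with $E_1^{p,q}=H^q(Z,K^p)\otimes R$. These modules are finitely generated because $Z$ is compact, and hence so are the cohomology modules of the complex. The latter therefore become free after a non-zero $g\in R$ is inverted. A bounded complex of free modules with free cohomology splits, so its cohomology commutes with specialization. Thus $\beta$ has a constant value $\beta_0$ on $\{g\ne0\}$.

\emph{Step 2. Shift of residues.} Let $v\in H$ satisfy $T(\chi e(v))=T$. Choose $w\in v+\Lambda$ with $g(w)\ne0$. The connection $M\otimes N_w$ has monodromy $\chi e(w)=\chi e(v)$. Its residue along $E_k$ is $0$ for $k\in T$. For $k\notin T$ the residue is not an integer, since the monodromy along $\gamma_k$ is non-trivial. Lemma \ref{comparison} b) gives
$$\dim H^n(U,L_{\chi e(v)})=\beta(w)=\beta_0.$$
This applies to both $\chi$ and $\chi'$.
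\end{proof}

\begin{proof}[Proof of theorem \ref{tori}]
Let $\chi\in S^n_l$, let $T=T(\chi)$, and let $C$ be the component of $G_T$ through $\chi$. The characters $\chi'\in C$ with $T(\chi')=T$ form a non-empty Zariski open subset of the irreducible variety $C$. They lie in the closed set $S^n_l$ by theorem \ref{strata}, so $C\subset S^n_l$. Hence $S^n_l$ is a union of components of the groups $G_T$, and there are only finitely many such components.

Each of them is a coset $\chi G_T^0$ of the subtorus $G_T^0$, the identity component of $G_T$. Choose $m\ge1$ with $\chi^m\in G^0_T$, and then $\sigma\in G_T^0$ with $\sigma^m=\chi^m$. The point $\chi\sigma^{-1}$ of this coset has finite order.
\end{proof}

\begin{remark}
Suppose $\cX$ is smooth and the components of $\cD$ have equations $f_i$ and meridians $\gamma_i$. Then one can take $N_v=(\cO_Y,\,d+\sum v(\gamma_i)\,df_i/f_i)$. Lemmas \ref{family} and \ref{irregularity} become unnecessary, and the proof of theorem \ref{tori} uses no Hodge theory. With $Z=Y$, and (B) in place of lemma \ref{comparison}, the argument proves theorems \ref{strata} and \ref{tori} for the manifolds of theorem \ref{global} (cf.\ \cite{Ar}, \cite{BWglobal}).
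\end{remark}

\begin{proof}[Proof of theorem \ref{hodge}]
The first assertion is lemma \ref{comparison} b). For the rest we follow Deligne's construction \cite[3.1]{De2}. Replace $L_\chi$ by $V=L_\chi\oplus L_{\bar\chi}=V_\RR\otimes\CC$, and $M$ by the Deligne extension of $V$. Formula (\ref{grF}) for $V$ implies the same formula for each summand. Put $T=T(\chi)=T(\bar\chi)$ and $E'=\bigcup_{k\notin T}E_k$. Then $V$ extends to a unitary local system on $Y-E'$, and $\nabla$ has poles only along $E'$.

Let $I$ run through the non-empty sets of indices of components of $Z_\chi$, and put $K_I=\DR(M)|_{E_I}$. Tensor the resolution of $\cO_{Z_\chi}$ by the sheaves $\cO_{E_I}$ with the locally free terms of $\DR(M)$. This gives a sequence of complexes
\begin{equation}\label{MV}
0\to\DR(M)|_{Z_\chi}\to\bigoplus_{|I|=1}K_I\to\bigoplus_{|I|=2}K_I\to\cdots
\end{equation}
which is exact in each degree.

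The complex $K_I$ is quasi-isomorphic to the topological restriction of $Rj_*V$ to $E_I$. Indeed, pass from $Y$ to $E_I$ one index $k$ at a time. Each kernel has the form $\DR(M(-E_k))|_{E_{I'}}$ with $k\notin I'$, and is exact along $E_k$ by lemma \ref{comparison} a). So $Rj_*V_\RR$ provides $K_I$ with a real structure.

Let $W_mK_I^p$ be the image of $\Omega^m_Y(\log E)\wedge\Omega^{p-m}_Y(\log E')\otimes M$ for $m\le p$, and all of $K^p_I$ for $m\ge p$. The Poincar\'e residue gives an isomorphism
\begin{equation}\label{residue}
\Gr^W_mK_I\cong\bigoplus_{J\subset T,\ |J|=m}\bigl(\Omega^\bullet_{E_{I\cup J}}(\log E')\otimes M\bigr)[-m].
\end{equation}
To check this, note that locally $K_I$ is the tensor product of the logarithmic complex of $E_I$, with coefficients in $M$, and the exterior algebra on the $dz_k/z_k$, $k\in I$. The filtration $W$ is the product of the usual filtration by the number of poles along the $E_k$, $k\in T-I$, and the filtration of the exterior algebra by degree.

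The manifolds $E_{I\cup J}$ are projective. On each of them $M$ is a unitary connection whose residues have eigenvalues in $(0,1)$. By the Poincar\'e lemma and lemma \ref{comparison} a), the complex (\ref{residue}) therefore has cohomology sheaves only in degree $m$. Hence $W$ is filtered quasi-isomorphic to the canonical filtration $\tau$, which is defined over $\RR$. The residue is $(2\pi i)^{-m}$ times integration over an $m$-torus, so it carries the real structure to $(2\pi i)^{-m}V_\RR$. It also shifts $F$ by $m$. By (C), $\HH^n(\Gr^W_mK_I)$ is then pure of weight $(n-m)+2m=n+m$. This says that $(K_I,W,F)$ is a real cohomological mixed Hodge complex. The maps $K_I\to K_{I\cup\{k\}}$ respect all these data.

By \cite[8.1.15]{De3}, the total complex of a finite complex of mixed Hodge complexes, with the filtration $F$ and the diagonal weight filtration, is a mixed Hodge complex. By \cite[8.1.9]{De3}, the cohomology of a mixed Hodge complex carries a mixed Hodge structure, and its spectral sequence for $F$ degenerates at $E_1$. In view of (\ref{MV}), this is the spectral sequence of $(\DR(M)|_{Z_\chi},F)$, and (\ref{grF}) follows.
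\end{proof}

\begin{proof}[Proof of theorem \ref{local}]
Here $B_k$ consists of one number $b$. An index $k$ lies in $T(\rho e(u))$ exactly when $\lfloor b+u_k\rfloor=\lceil b+u_k\rceil$, so $Z_{\rho e(u)}$ is constant on each cell. By lemma \ref{irregularity} and theorem \ref{cells}, so is the bundle $M_u|_Z$. Formula (\ref{grF}) now shows that $\cS^{n,p}_l$ is a union of cells. The last assertion follows from $\dim H^n=\sum_{p=0}^n\dim\Gr^p_FH^n$.
\end{proof}

\begin{remark}\label{same}
The construction in \cite[Section 3]{Li} also retains only the components of $Z_\chi$ and forms a Mayer--Vietoris complex as in (\ref{MV}). In place of $K_I$ it uses the logarithmic complex of the projective completion $\pi:P\to E_I$ of the normal bundle of $E_I$. The terms of that complex are $\pi^*K_I^p$, and $R\pi_*\cO_P=\cO_{E_I}$. So restriction to the zero section identifies its direct image, filtered by $F$, with $K_I$. The restriction maps in (\ref{MV}) take over the role played there by inclusions of tubular neighborhoods.
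\end{remark}

\begin{remark}
The filtration does not depend on the resolution. Note that $M$ is the largest extension of $L_\chi$ with non-negative residues, and $M(-Z_\chi)$ is the largest one whose residues are in addition positive along $Z$. These inequalities survive pullback to a resolution dominating $Y$. So pullback of forms maps one complex $\DR(M)|_{Z_\chi}$ to the other, and the identity of $H^n(U,V)$ respects $F$. It also respects the weight filtration, which is defined by $\tau$ and the \v Cech complex of the cover of $Z$ by its components (those outside $Z_\chi$ give acyclic terms). A bijective morphism of mixed Hodge structures is an isomorphism.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Lines through a point}
Let $\cD$ consist of $r\ge2$ lines through $0\in\CC^2$ and let $Y$ be the blow up of $0$, so that $Z=\PP^1$. Take residues $0<u_i<1$ along the lines, and put $m=\sum u_i$ and $\chi=e(u)$. If $m\notin\ZZ$, then $Z_\chi$ is empty and all cohomology vanishes. If $m\in\ZZ$, then $M=\cO_Y(mZ)$, and the terms of $\DR(M)|_Z$ are
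$$\cO(-m),\qquad\cO(-m)\oplus\cO(r-2-m),\qquad\cO(r-2-m).$$
Formula (\ref{grF}) gives
$$\dim\Gr^0_FH^1=\dim\Gr^1_FH^2=m-1,\qquad\dim\Gr^1_FH^1=\dim\Gr^2_FH^2=r-1-m.$$

\subsection{The cusp}
Let $\cD=\{x^2+y^3=0\}$, so that $\Char U=\CC^*$. The exceptional curves $E_1,E_2,E_3$ of the minimal log resolution have multiplicities $2,3,6$. By theorem \ref{strata}, the cohomology can jump only at sixth roots of unity.

For $u=1/6$ and $u=5/6$ we have $Z_\chi=E_3$, a $(-1)$-curve meeting the rest of $E$ in three points. The Deligne extensions are $\cO_Y(E_3)$ and $\cO_Y(E_1+2E_2+5E_3)$, of degrees $-1$ and $-2$ on $E_3$. The previous calculation, with $r=3$ and $m=1,2$, shows that $H^1$ is one-dimensional in both cases. It equals $\Gr^1_FH^1$ for $u=1/6$ and $\Gr^0_FH^1$ for $u=5/6$.

\end{document}
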